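\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\IPS}{\mathsf{IPS}}
\newcommand{\lbIPS}{\mathsf{IPS}_{\mathsf{LIN}'}}
\newcommand{\IMM}{\mathrm{IMM}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\bias}{\operatorname{bias}}
\newcommand{\vx}{\overline{x}}
\newcommand{\vy}{\overline{y}}
\newcommand{\vz}{\overline{z}}
\newcommand{\vnz}{\overline{0}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title{CNF Lower Bounds against the Constant-depth Multilinear\\
Ideal Proof System in Every Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

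\begin{document}
\maketitle

\begin{abstract}
Super-polynomial lower bounds against constant-depth multilinear refutations in
the Ideal Proof System ($\IPS$) were previously known only for non-Boolean
instances. Over fixed finite fields, the bound of Elbaz, Govindasamy, Lu and
Tzameret (2025) also needs characteristic at least $5$. We remove both
restrictions. We construct one explicit family of \emph{CNF formulas} that has no
polynomial-size multilinear refutations of any constant depth over \emph{any}
field, including $\F_2$. For this fragment, this solves a problem posed by
Hakoniemi, Limaye and Tzameret (2026). The main step turns a refutation into a
circuit of the same product-depth for iterated matrix multiplication. A variant
of the formulas shows that the fragment does not simulate resolution.

For instances consisting of a single axiom, we obtain a larger exponent than was
previously known, over every field other than $\F_2$. We also show that, even
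with no restriction on depth, polynomial-size multilinear refutations of a
related CNF family would give circuits of size $2^{O(m^{2/3})}$ for the
$m\times m$ permanent.
\end{abstract}

\section{Introduction}

This paper studies constant-depth multilinear refutations in the Ideal Proof
System. We have two aims: to prove a lower bound for a propositional formula,
and to prove it with no assumption on the field.

\subsection{Algebraic Proof Complexity}

An algebraic proof system certifies that polynomial equations $f_i(\vx)=0$ have
no common $0$-$1$ solution. In the Nullstellensatz system \cite{BIKPP96} the
certificate is an identity
\begin{equation}\label{eq:ns}
 \sum_i g_i(\vx)f_i(\vx)+\sum_j h_j(\vx)(x_j^2-x_j)=1 .
\end{equation}
Each clause of a CNF formula can be written as a polynomial equation. It is on
such instances that algebraic systems can be compared with resolution and Frege
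systems.

\subsection{Ideal Proof System}

The Ideal Proof System of Grochow and Pitassi \cite{GP18} measures a certificate
by its algebraic circuit size. In a \emph{constant-depth multilinear $\lbIPS$}
refutation, the coefficients $g_i$ in \eqref{eq:ns} are multilinear polynomials
computed by constant-depth circuits (Definition~\ref{def:ips}). Neither the
internal gates of these circuits nor the polynomials $h_j$ have to be
multilinear.

\paragraph{Lower bound methods and known results.}
The \emph{functional method} of Forbes, Shpilka, Tzameret and Wigderson
\cite{FSTW21} takes a single axiom $f$ and shows that $1/f$ is hard to compute on
the Boolean cube. Govindasamy, Hakoniemi and Tzameret \cite{GHT22} used it,
together with the circuit lower bounds of Limaye, Srinivasan and Tavenas
\cite{LST21}, to prove the first lower bound for our fragment, in characteristic
$0$. Hakoniemi, Limaye and Tzameret \cite{HLT24} treat individual degree
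$O(\log\log n)$, also in characteristic $0$. The \emph{multiples method} of
\cite{FSTW21} gives constant-depth lower bounds without a degree restriction, but
for instances that are themselves hard to compute at the depth in question
\cite{AF22,BHLS26}.

None of these instances is a propositional formula. Hakoniemi, Limaye and
Tzameret \cite{HLT26} recently found hard CNF formulas for refutations written as
read-once oblivious algebraic branching programs, using the interpolation method
of Pudl\'ak and Sgall \cite{PS98}. They leave open the problem of finding hard
CNF formulas for other fragments, including the one studied here.

\subsection{IPS over Finite Fields}

Forbes \cite{For24} extended \cite{LST21} to all fields, with the improved
parameters of Bhargav, Dutta and Saxena \cite{BDS24}. Building on this, Behera,
Limaye, Ramanathan and Srinivasan \cite{BLRS25} proved constant-depth multilinear
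$\lbIPS$ lower bounds in every positive characteristic, over fields of
super-polynomial size. Elbaz, Govindasamy, Lu and Tzameret \cite{EGLT25} proved
such bounds over all fields of characteristic $p\geq5$, including fixed finite
fields. Their instance is a single knapsack-type equation.

To state the bounds, let $F(0)=1$, $F(1)=2$, $F(j)=F(j-1)+F(j-2)$ and
$G(j)=F(j)-1$. For product-depth $\Delta\geq1$ write
\[
 G_\Delta:=G(2\Delta),\qquad\text{so that}\quad G_1=2,\quad G_2=7,\quad G_3=20,
 \quad\text{and}\quad G_\Delta\leq3^\Delta .
\]
The lower bound established in \cite{EGLT25} is
\begin{equation}\label{eq:old}
 n^{\Omega\left((\log n)^{1/G_\Delta}/\Delta\right)}
 \qquad\text{for }\Delta\leq\tfrac14\log\log\log n .
\end{equation}
(The June 2025 version prints $G(\Delta)$ in place of $G(2\Delta)$. Its proof
doubles the product-depth before applying the set-multilinear bound of
\cite{BDS24}, and so it yields \eqref{eq:old}.)

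There is a basic obstacle to reaching $\F_2$ by the functional method. A single
unsatisfiable axiom over $\F_2$ equals $1$ on the whole cube, so its reciprocal
is trivial. The same holds over any field for a single unsatisfiable
$\{0,1\}$-valued axiom. One must therefore work with many axioms, and then the
instance no longer determines the coefficients $g_i$.

\subsection{Our Results}

\subsubsection{Hard CNF Formulas over Every Field}

\begin{theorem}[Informal; see Theorem~\ref{thm:main}]\label{thm:intro-main}
There is an explicit family of unsatisfiable CNF formulas such that, over every
field and for every $\Delta$, a product-depth-$\Delta$ multilinear $\lbIPS$
refutation of the formula of size $n$ has size at least
\[
 n^{\Omega\left((\log n)^{1/G_\Delta}\right)-O(1)} .
\]
The constants are absolute, and the bound is super-polynomial for
$\Delta\leq\frac12\log\log\log n$.
\end{theorem}

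Compared with \eqref{eq:old}, the instance is a CNF formula, characteristics $2$
and $3$ are covered, and the factor $1/\Delta$ is gone. The formula depends on
neither the field nor the depth. The bound also holds for refutations that
multiply up to $\varepsilon(\log n)^{1/G_\Delta}$ clauses together, for a small
constant $\varepsilon>0$.

The formula describes a labelling of the two ends of every edge of a graph by
$k$-bit strings. One group of clauses says that the two labels differ on every
edge. A second group says that they agree on some edge. Hashing lets us write the
second statement with few clauses and no auxiliary variables. Although a
refutation is far from unique, the total contribution of the first group is
forced on every labelling: it is the OR of the equality tests on the edges. This
function has full degree in those tests. From full degree we recover the tensor
of the graph by linear operations, and for a path this tensor is iterated matrix
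multiplication.

Isolating one group of axioms is the idea behind algebraic interpolation
\cite{PS98,HLT26}. The use of a high-rank function whose zeros and ones both have
small covers goes back to Razborov \cite{Raz90}. That many inequalities can be
certified at constant amortized cost is known from communication complexity
\cite{KKN95}.

The circuit lower bound we need is a sharpened form of that of
\cite{LST21,BDS24,For24}, and we prove it in full. The word polynomial and the
rank measure are from \cite{LST21}, and the Fibonacci choice of parameters is
from \cite{BDS24}. Our division-free logarithm plays the role of the Binet--Minc
identity in \cite{For24}. By counting generators of an ideal instead of building
a set-multilinear formula, we lose only a factor $2^{O(d)}$ in degree $d$, and no
factor $\Delta$ in the exponent.

Since the instances are propositional, we can compare the fragment with a
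propositional system.

\begin{theorem}[Informal; see Theorem~\ref{thm:separation}]
Over every field, constant-depth multilinear $\lbIPS$ fails to polynomially
simulate resolution.
\end{theorem}

\subsubsection{A Larger Exponent for a Single Axiom}

In the single-axiom setting of \cite{GHT22,BLRS25,EGLT25} we also improve the
power of $\log n$ in \eqref{eq:old}.

\begin{theorem}[Informal; see Theorem~\ref{thm:single}]
Over every field $\F\neq\F_2$ there is an explicit unsatisfiable axiom, given by
a product-depth-$2$ formula of size $n$, whose product-depth-$\Delta$ multilinear
$\lbIPS$ refutations have size at least
\[
 n^{\Omega\left((\log n)^{1/(G_\Delta-1)}\right)-O(1)} .
\]
The axiom is multilinear when $|\F|\geq5$.
\end{theorem}

Both conditions on the field are necessary for the functional method
(Section~\ref{sec:limits}).

\subsubsection{Towards Unrestricted Depth}

The reduction works for every graph and at every depth. Grids give the following
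consequence.

\begin{theorem}[Informal; see Theorem~\ref{thm:perm}]
There is an explicit family of unsatisfiable CNF formulas that has no
polynomial-size multilinear $\lbIPS$ refutations, of any depth, over an infinite
field $\F$, unless the $m\times m$ permanent has circuits of size
$2^{O(m^{2/3})}$ over $\F$.
\end{theorem}

Our CNF formulas contain clauses of width $n^{\Omega(1)}$, and we do not obtain
hard formulas of bounded width. We also do not handle individual degree above
$1$, so the characteristic-$0$ result of \cite{HLT24} is incomparable with ours.

\section{Preliminaries}

\subsection{Polynomials and Algebraic Circuits}

Logarithms of numbers are to base $2$. Circuits have unbounded fan-in, and sum
gates compute arbitrary linear combinations. The \emph{size} of a circuit is its
number of nodes. The \emph{product-depth} of a node is the largest number of
product gates on a path ending at that node, and the product-depth of a circuit
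is that of its output. Given disjoint \emph{blocks} of variables, a monomial is
\emph{set-multilinear} over them if it is a product of exactly one variable from
each block.

\begin{fact}\label{fact:monomial}
Let $g$ be a polynomial in $\nu$ variables with a circuit of size $s$ and
product-depth at most $\Delta$, where $\Delta\geq1$. The product of $g$ with a
multilinear monomial has a circuit of size $O(s+\nu)$ and product-depth at most
$\Delta$.
\end{fact}

\begin{proof}
The output is a linear combination of product gates and input nodes. Feed the
variables of the monomial into a fresh copy of each of these product gates, and
multiply each of these inputs by the monomial in one new gate.
\end{proof}

\subsection{Strong Algebraic Proof Systems}

\begin{definition}[\cite{GP18,FSTW21,GHT22}]\label{def:ips}
An \emph{$\IPS$ refutation} of $f_1,\dots,f_m\in\F[\vx]$ is a circuit computing a
polynomial $C(\vx,\vy,\vz)$ with
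\[
 C(\vx,\vnz,\vnz)=0
 \qquad\text{and}\qquad
 C(\vx,f_1,\dots,f_m,\vx^2-\vx)=1 .
\]
We call it \emph{multilinear of axiom degree $t$} if $C(\vx,\vy,\vnz)$ has degree
at most $1$ in each $\vx$-variable and total degree at most $t$ in $\vy$. In a
\emph{multilinear $\lbIPS$} refutation $t=1$, that is,
$C(\vx,\vy,\vnz)=\sum_i g_i(\vx)y_i$ with every $g_i$ multilinear.
\end{definition}

\noindent\textbf{Comment} (linearity in the axioms):
Linearity in $\vy$ has the meaning it has in \eqref{eq:ns}, in the Hilbert-like
$\IPS$ of \cite{GP18}, and in \cite{HLT26}. It is sometimes phrased as
\emph{individual} degree at most $1$ in $\vy$. For one axiom the two conditions
coincide. For CNF formulas the second would allow
$C(\vx,\vy,\vnz)=1-\prod_i(1-y_i)$, which moves the whole proof into the
unrestricted part involving $\vz$. We make no claim about that system.

\medskip
A clause is translated into the product of $1-x$ over its positive literals $x$
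and of $x$ over its negative literals $\neg x$. On Boolean inputs this polynomial
vanishes exactly when the clause is satisfied. The \emph{size} of a CNF formula
is its number of literal occurrences.

\subsection{Graph Tensors}

Throughout, $H=(V,E)$ is a simple graph without isolated vertices, with a fixed
orientation of each edge. Let $E(v)$ be the set of edges at $v$. The \emph{graph
tensor} of $H$ with $M$ colours (see, e.g., \cite{BCK26}) is
\[
 T_{H,M}:=\sum_{c:E\to[M]}\ \prod_{v\in V}x_{v,\,c|_{E(v)}} .
\]
For the path $P_d$ on $d$ vertices this is the product of a generic row vector,
$d-2$ generic $M\times M$ matrices and a generic column vector. We denote it by
$\IMM_{M,d}$.

\section{Lower Bounds for Constant-depth Multilinear IPS}

\subsection{Notation for Labellings}

Let $k\geq2$, $\Sigma=\{0,1\}^k$ and $N=2^k$. Each vertex $v$ has a block of
variables
\[
 X_v:=\{x_{v,\tau}:\tau\in\Sigma^{E(v)}\}.
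\]
Let $\nu$ be the total number of variables. A \emph{labelling} $\sigma$ chooses
one $\sigma_v\in\Sigma^{E(v)}$ for every $v$. The Boolean assignment
$\chi_\sigma$ sets the variables $x_{v,\sigma_v}$ to $1$ and all other variables
to $0$.

An edge $e=(u,v)$ receives two labels, $a_e=\sigma_u(e)$ at its tail and
$b_e=\sigma_v(e)$ at its head. Put $\eq_e(\sigma)=[a_e=b_e]$, where brackets
denote the $0$-$1$ truth value, and $\eq(\sigma)=(\eq_e(\sigma))_{e\in E}$.

\subsection{Hard Instance: The Inequality Formula}

Let $A=(A_e)_{e\in E}$ be a tuple of subsets of $\Sigma$. It \emph{separates}
$\sigma$ if $a_e\in A_e$ and $b_e\notin A_e$ for every edge $e$. This forces
$\eq(\sigma)=\vnz$. A family $\cA$ of tuples is \emph{separating} if every
labelling with $\eq(\sigma)=\vnz$ is separated by some member of $\cA$.

\begin{lemma}\label{lem:hash}
There is an explicit separating family $\cA^{\rm hash}$ with at most
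$2^k16^{|E|}$ members.
\end{lemma}

\begin{proof}
Identify $\Sigma$ with $\F_{2^k}$ by choosing a basis over $\F_2$. (This field is
unrelated to the field of the refutation.) For $\gamma\neq0$ and a nonempty
string $w$ of length at most $k$, let
\[
 A(\gamma,w):=\{a\in\Sigma:\ w\text{ is a prefix of }\gamma a\}.
\]
Let $m=|E|$. Take all tuples $(A(\gamma,w_e))_{e\in E}$, with one common
$\gamma$, such that $\sum_e|w_e|\leq2m$. There are at most $\binom{2m}{m}\leq4^m$
choices for the lengths and at most $4^m$ for the bits, which gives the size
bound.

Suppose $a_e\neq b_e$ for every $e$, and choose $\gamma\neq0$ uniformly. Let
$j_e$ be the first position at which $\gamma a_e$ and $\gamma b_e$ differ. As
$\gamma(a_e-b_e)$ is a uniform nonzero string,
\[
 \Pr[j_e>j]=\frac{2^{k-j}-1}{2^k-1}\leq2^{-j}\qquad(0\leq j\leq k).
\]
Thus $j_e$ has expectation at most $2$, and some $\gamma$ gives
$\sum_e j_e\leq2m$. Let $w_e$ consist of the first $j_e$ bits of $\gamma a_e$.
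The resulting tuple separates the labelling.
\end{proof}

Say that $x_{v,\tau}$ \emph{violates} $A$ if $\tau(e)\notin A_e$ for some edge
$e$ leaving $v$, or $\tau(e)\in A_e$ for some edge $e$ entering $v$.

\begin{definition}
For a separating family $\cA$, the formula $\Phi(H,k,\cA)$ has three groups of
clauses.
\begin{enumerate}
\item \emph{Block clauses:} for each $v$, the clause $\bigvee_\tau x_{v,\tau}$,
and the clauses $\neg x_{v,\tau}\vee\neg x_{v,\tau'}$ for $\tau\neq\tau'$.
\item \emph{Conflict clauses:} $\neg x_{u,\tau}\vee\neg x_{v,\tau'}$, for each
edge $e=(u,v)$ and all $\tau,\tau'$ with $\tau(e)=\tau'(e)$.
\item \emph{Separator clauses:} for each $A\in\cA$, the disjunction of all
variables that violate $A$.
\end{enumerate}
\end{definition}

\noindent\textbf{Comment} (unsatisfiability):
The assignments satisfying the block clauses are exactly the $\chi_\sigma$. The
clause of $A$ is false at $\chi_\sigma$ exactly when $A$ separates $\sigma$.
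Hence
\begin{equation}\label{eq:split}
\begin{aligned}
 \chi_\sigma\text{ satisfies all conflict clauses}&\iff\eq(\sigma)=\vnz,\\
 \chi_\sigma\text{ satisfies all separator clauses}&\iff\eq(\sigma)\neq\vnz .
\end{aligned}
\end{equation}
In particular the formula is unsatisfiable.

\medskip
\noindent\textbf{Comment} (size):
The size lies between $\nu$ and $O(\nu^2+\nu|\cA|)$. Our main instance is
\[
 \Phi_k:=\Phi(P_k,k,\cA^{\rm hash}).
\]
Here $2^k\leq\nu\leq k4^k$ and $|\cA^{\rm hash}|\leq32^k$. So $\Phi_k$ has size
$n=2^{\Theta(k)}$, and it can be written down in time polynomial in $n$.

\subsection{Degree Lower Bound}

\begin{definition}
A multilinear polynomial $h(\vx)$ has \emph{full edge degree} if there is a
multilinear polynomial $\psi$ in $|E|$ variables, of degree exactly $|E|$, such
that $h(\chi_\sigma)=\psi(\eq(\sigma))$ for every labelling $\sigma$.
\end{definition}

We show that every refutation yields such a polynomial, and that every such
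polynomial yields the graph tensor.

\begin{lemma}\label{lem:degree}
Let $\F$ be infinite and $\Delta,t\geq1$. Suppose $\Phi(H,k,\cA)$ has a
multilinear refutation of axiom degree $t$, size $s$ and product-depth at most
$\Delta$. Then some multilinear polynomial of full edge degree has a circuit of
size $s\,\nu^{O(t)}$ and product-depth at most $\Delta$.
\end{lemma}

\begin{proof}
Let $C$ be the refutation. Let $\overline f$ be the list of translated conflict
clauses and $\vy'$ their placeholders. Obtain $C_0(\vx,\vy')$ from $C$ by setting
$\vz$ and all the other placeholders to $0$. We claim that
\begin{equation}\label{eq:or}
 C_0\big(\chi_\sigma,\overline f(\chi_\sigma)\big)
 =1-\prod_{e\in E}\big(1-\eq_e(\sigma)\big)
\end{equation}
for every $\sigma$. If $\eq(\sigma)=\vnz$, then $\overline f(\chi_\sigma)=\vnz$
by \eqref{eq:split}, and the left side is $C(\chi_\sigma,\vnz,\vnz)=0$.
Otherwise, the Boolean axioms, block clauses and separator clauses all vanish at
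$\chi_\sigma$. Every placeholder then holds the true value of its axiom, so the
left side is $1$.

Write $C_0=\sum_\mu g_\mu(\vx)\mu(\vy')$, where $\mu$ ranges over the monomials of
degree at most $t$. Each $g_\mu$ is multilinear. There are fewer than $\nu^2$
conflict clauses, so there are $Q\leq\nu^{2t}$ such monomials. They are linearly
independent as functions, since $\F$ is infinite. Hence there are points
$\eta_1,\dots,\eta_Q$ at which their evaluation matrix is invertible, and each
$g_\mu$ is a linear combination of the polynomials $C_0(\vx,\eta_j)$. It thus has
a circuit of size $O(Qs)$ and product-depth at most $\Delta$.

Each conflict clause translates to a monomial, so $\mu(\overline f)$ is a
monomial in $\vx$. Let $Z_\mu$ be its set of variables, and put
\[
 h:=\sum_\mu g_\mu\big|_{Z_\mu=1}\cdot\prod_{x\in Z_\mu}x .
\]
This polynomial is multilinear and agrees with $C_0(\vx,\overline f)$ on the
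Boolean cube. By \eqref{eq:or} it has full edge degree. The size and depth bounds
follow from Fact~\ref{fact:monomial}.
\end{proof}

\begin{lemma}\label{lem:extract}
Let $\F$ be infinite. Suppose a multilinear polynomial $h$ of full edge degree
has a circuit of size $s$ and product-depth at most $\Delta$. Then $T_{H,N-2}$
has a circuit of size $s\,2^{|V|}\nu^{O(1)}$ and product-depth at most $\Delta$.
\end{lemma}

\begin{proof}
For $U\subseteq V$, let $h_U$ be the part of $h$ that is set-multilinear over the
blocks $X_v$ with $v\in U$. Since $h$ is multilinear, any monomial of $h$ not
belonging to some $h_U$ contains two distinct variables from one block. Such a
monomial vanishes at every $\chi_\sigma$. Therefore
\begin{equation}\label{eq:parts}
 \psi(\eq(\sigma))=\sum_{U\subseteq V}h_U(\chi_\sigma).
\end{equation}

\emph{Computing $h_V$.} For $U\subseteq V$ let $h^U$ be $h$ with all blocks
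outside $U$ set to $0$. The sum $\sum_U(-1)^{|V\setminus U|}h^U$ keeps exactly
the monomials that meet every block. Its homogeneous part of degree $|V|$ is
$h_V$. As the degree of $h$ is at most $\nu$, interpolation expresses this part
as a linear combination of $\nu+1$ copies of the sum with the variables scaled.
So $h_V$ has a circuit of the required size and product-depth.

\emph{Taking differences.} For an edge $e$ at $v$, the \emph{marker} of $(v,e)$
is $0^k$ if $v$ is the tail of $e$, and $1^k$ if $v$ is its head. For a function
$\varphi$ on labellings, let
$(\nabla_{v,e}\varphi)(\sigma)=\varphi(\sigma)-\varphi(\sigma')$, where $\sigma'$
is $\sigma$ with the label $\sigma_v(e)$ replaced by its marker. These operators
commute. Let $\nabla$ be their product over all pairs $(v,e)$. It annihilates
every function that is independent of some label.

In \eqref{eq:parts}, the operator $\nabla$ therefore annihilates all terms on the
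right with $U\neq V$, and all monomials of $\psi$ except the product of all its
variables. Let $c\neq0$ be the coefficient of that product, and let
$\Sigma'=\Sigma\setminus\{0^k,1^k\}$. If all labels of $\sigma$ lie in $\Sigma'$,
then
\begin{equation}\label{eq:nabla}
\begin{aligned}
 \nabla\big(h_V(\chi_\sigma)\big)
 &=c\prod_{e}\big([a_e=b_e]-[0^k=b_e]-[a_e=1^k]+[0^k=1^k]\big)\\
 &=c\prod_e\eq_e(\sigma).
\end{aligned}
\end{equation}

\emph{A linear substitution.} For $\tau\in(\Sigma')^{E(v)}$ and
$J\subseteq E(v)$, let $\tau^J$ be $\tau$ with the labels on $J$ replaced by
their markers. Let $\mathbf 1_{\tau^J}\in\F^{X_v}$ be the corresponding unit
vector, and put
\[
 \xi_{v,\tau}:=\sum_{J\subseteq E(v)}(-1)^{|J|}\mathbf 1_{\tau^J}.
\]
Since $h_V$ is linear in each block, the left side of \eqref{eq:nabla} equals
$h_V\big((\xi_{v,\sigma_v})_{v\in V}\big)$. Now substitute for each block $X_v$
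the vector of linear forms $\sum_{\tau\in(\Sigma')^{E(v)}}x_{v,\tau}\xi_{v,\tau}$.
By \eqref{eq:nabla}, this turns $h_V$ into
\[
 c\sum_{\sigma\text{ with labels in }\Sigma'}\ \prod_e\eq_e(\sigma)
 \prod_v x_{v,\sigma_v}=c\cdot T_{H,N-2}.
\]
The substitution and the division by $c$ add $O(\nu)$ nodes and no product gates.
\end{proof}

Combining the two lemmas gives the reduction.

\begin{corollary}\label{cor:transfer}
Let $\F$ be infinite and $\Delta,t\geq1$. A multilinear refutation of
$\Phi(H,k,\cA)$ of axiom degree $t$, size $s$ and product-depth at most $\Delta$
gives a circuit for $T_{H,N-2}$ of size $s\,2^{|V|}\nu^{O(t)}$ and product-depth
at most $\Delta$.
\end{corollary}

\subsection{Rank Lower Bound}

This subsection proves the following form of the bound of
\cite{LST21,BDS24,For24}.

\begin{theorem}\label{thm:imm}
Let $\Delta,\lambda,\kappa$ be positive integers, and let $M\geq8^\kappa$ and
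$d\geq(8\lambda)^{G_\Delta}$. Over any field, a circuit of product-depth at most
$\Delta$ computing $\IMM_{M,d}$ has size at least
\[
 2^{\kappa\lambda/2-4(8\lambda)^{G_\Delta}} .
\]
\end{theorem}

\paragraph{Parameters.}
Put $(p_{-1},q_{-1})=(0,1)$ and $(p_0,q_0)=(1,2)$. For $j\geq1$ put
\[
 (p_j,q_j)=\lambda q_{j-2}\cdot(p_{j-1},q_{j-1})+(p_{j-2},q_{j-2}).
\]
Let $\ell=q_{2\Delta}$ and $\theta=p_{2\Delta}/\ell$. The fractions $p_j/q_j$ are
the successive convergents of a continued fraction. Thus consecutive ones differ
by $1/(q_{j-1}q_j)$, and all later ones lie between them. In particular $\theta$
lies between $p_1/q_1=\lambda/(2\lambda+1)$ and $p_0/q_0$, so
$\frac13\leq\theta\leq\frac12$.

The recurrence gives $2\lambda q_j\leq(2\lambda q_{j-1})(2\lambda q_{j-2})$. By
induction $2\lambda q_j\leq(4\lambda)^{F(j)}$ for $j\geq0$, and therefore
\begin{equation}\label{eq:ell}
 8\leq q_2\leq\ell\leq2(4\lambda)^{G_\Delta}\leq(8\lambda)^{G_\Delta}.
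\end{equation}

\begin{lemma}\label{lem:dioph}
Let $0\leq j<2\Delta$, and let $a,r$ be integers with $1\leq r\leq q_j/2$. Then
\[
 |a-r\theta|\geq\frac{r}{2q_{j-1}q_j}.
\]
\end{lemma}

\begin{proof}
Let $\delta=|\theta-p_{j-1}/q_{j-1}|$. The number $\theta$ lies between
$p_j/q_j$ and $p_{j+1}/q_{j+1}$, and $q_{j+1}\geq2q_{j-1}$. Hence
\[
 \frac1{2q_{j-1}q_j}\leq\frac1{q_{j-1}q_j}-\frac1{q_jq_{j+1}}
 \leq\delta\leq\frac1{q_{j-1}q_j}.
\]
If $a=rp_{j-1}/q_{j-1}$, then $|a-r\theta|=r\delta$, which suffices. Otherwise
$|a-r\theta|\geq1/q_{j-1}-r\delta\geq1/(2q_{j-1})\geq r/(q_{j-1}q_j)$.
\end{proof}

\paragraph{The word polynomial.}
Let $L=\kappa\ell$. Partition $[L]$ into $\theta\ell$ \emph{positive} intervals,
and separately into $(1-\theta)\ell$ \emph{negative} intervals, in each case as
evenly as possible. The lengths are $\kappa/\theta$ and $\kappa/(1-\theta)$
respectively, rounded up or down, so they lie between $1$ and $3\kappa$. List all
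the intervals as $I_1,\dots,I_\ell$. Give $I_i$ a block of variables
$x^{(i)}_\rho$ with $\rho\in\{0,1\}^{I_i}$, and define
\[
 W:=\sum_{\rho\in\{0,1\}^{[L]}}\ \prod_{i=1}^{\ell}x^{(i)}_{\rho|_{I_i}} .
\]

\begin{lemma}[cf.\ \cite{LST21}]\label{lem:word}
The polynomial $W$ is obtained from $\IMM_{M,d}$ by substituting variables and
constants.
\end{lemma}

\begin{proof}
Read both partitions from left to right, always taking the next interval from a
partition whose covered prefix is shortest. Number the intervals in this order.
Let $J_i$ be the set of positions covered exactly once after $i$ steps. Then
$J_0=J_\ell=\emptyset$, and $I_i$ is the symmetric difference of $J_{i-1}$ and
$J_i$. Also $J_i$ is contained in $J_{i-1}$ or in $I_i$, so $|J_i|\leq3\kappa$.

Define the $i$th matrix to have rows indexed by $\{0,1\}^{J_{i-1}}$ and columns
by $\{0,1\}^{J_i}$. An entry is $0$ if its two indices disagree on
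$J_{i-1}\cap J_i$. Otherwise it is $x^{(i)}_\rho$, where $\rho$ is the string
that the two indices induce on $I_i$. Each position belongs to $J_i$ for a
nonempty interval of indices $i$. So the consistent sequences of indices
correspond bijectively to the strings in $\{0,1\}^{[L]}$, and the product of the
matrices is $W$. Finally, append $d-\ell$ copies of the matrix $(1)$ and pad with
zeros.
\end{proof}

For $S\subseteq[\ell]$ define
\[
 \bias(S):=|\{i\in S:I_i\text{ is positive}\}|-\theta|S| .
\]
This quantity is additive over disjoint unions. Let $L^+(S)$ and $L^-(S)$ be the
total lengths of the positive and of the negative intervals indexed by $S$.
Rounding changes each length by less than $1$, so
\begin{equation}\label{eq:lengths}
 |L^+(S)-L^-(S)|\geq\frac{\kappa\,|\bias(S)|}{\theta(1-\theta)}-|S|
 \geq4\kappa\,|\bias(S)|-\ell .
\end{equation}

\paragraph{The set-multilinear algebra.}
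Let $R$ be the polynomial ring in the variables $x^{(i)}_\rho$ modulo all
products of two variables from the same block, including squares. Then
$R=\bigoplus_{S\subseteq[\ell]}R_S$, where $R_S$ is spanned by the monomials that
are set-multilinear over the blocks in $S$. Write $u_S$ for the component of $u$
in $R_S$. The \emph{degree} of $u$ is the largest $|S|$ with $u_S\neq0$.

Suppose $u$ has no constant term. Let $u^{[r]}$ be the $r$th elementary symmetric
polynomial in the components of $u$, and define
\[
 \operatorname{Exp}(u):=\sum_{r=0}^{\ell}u^{[r]},\qquad
 \operatorname{Log}(1+u):=\sum_{r=1}^{\ell}(-1)^{r-1}(r-1)!\,u^{[r]} .
\]
Every component of $u$ squares to zero, so $u^r=r!\,u^{[r]}$. Over $\mathbb Q$
these are therefore the usual exponential and logarithm, and
\begin{equation}\label{eq:explog}
 \operatorname{Exp}(u+u')=\operatorname{Exp}(u)\operatorname{Exp}(u'),\qquad
 \operatorname{Exp}(\operatorname{Log}(1+u))=1+u .
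\end{equation}
Both are identities between integer polynomials in the coefficients of $u$ and
$u'$. Hence they hold over every field.

Call an element \emph{skewed} if it lies in $R_S$ for some $S$ with
$|\bias(S)|\geq\lambda/8$. Let $K=2(\ell+1)4^\ell$.

\begin{lemma}\label{lem:step}
Let $0\leq j<2\Delta$ and $0\leq m\leq\ell$. Let $u_0,\dots,u_m\in R$ have no
constant term and degree at most $q_j/2$, and let
\[
 \varphi=u_1\cdots u_m\sum_{r=0}^{\ell}c_r\,u_0^{[r]}\qquad(c_r\in\F).
\]
Then some ideal generated by at most $K$ skewed elements contains $\varphi_S$ for
every $S$ with $|S|>q_{j+1}/2$.
\end{lemma}

\begin{proof}
Write $u_i=u_i^++u_i^-$, where $u_i^+$ collects the components at sets of
nonnegative bias. For $J\subseteq[m]$ and $0\leq r\leq\ell$ put
\[
 \pi^{\pm}_{J,r}:=(u_0^\pm)^{[r]}\prod_{i\in J}u_i^\pm .
\]
These elements have at most $K$ components in total. Take the skewed ones as
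generators.

If $\pi^\pm_{J,r}$ has a nonzero component at $T$, then $T$ is a disjoint union
of sets of size at most $q_j/2$ whose biases have the same sign. By
Lemma~\ref{lem:dioph} and additivity, $|\bias(T)|\geq|T|/(2q_{j-1}q_j)$. Since
$q_{j+1}>\lambda q_{j-1}q_j$, this component is skewed whenever $|T|>q_{j+1}/4$.

We have $u_0^{[r]}=\sum_{i=0}^r(u_0^+)^{[i]}(u_0^-)^{[r-i]}$. Hence $\varphi_S$
is a linear combination of products
$(\pi^+_{J,r})_T\,(\pi^-_{J',r'})_{S\setminus T}$ with $T\subseteq S$. If
$|S|>q_{j+1}/2$, then $T$ or $S\setminus T$ has size greater than $q_{j+1}/4$. So
each nonzero product has a generator as a factor.
\end{proof}

\begin{lemma}\label{lem:decomp}
If $W$ has a circuit of size $s$ and product-depth at most $\Delta$, then
$W=\sum_{b\in\cB}b\,r_b$, where $|\cB|\leq2Ks$, each $b\in R_{S_b}$ is skewed,
and $r_b\in R_{[\ell]\setminus S_b}$.
\end{lemma}

\begin{proof}
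Evaluate the circuit in $R$. We process the nodes in topological order and build
a set $\cB$ of skewed elements. Congruences are modulo the ideal generated by
$\cB$. For each node $v$ of product-depth $i$ we construct:
\begin{enumerate}
\item[(a)] an element $\widetilde v$ of degree at most $q_{2i}/2$ that is
congruent to the value of $v$;
\item[(b)] if $i<\Delta$ and $\widetilde v$ has constant term $c_v\neq0$, an
element $\Lambda_v$ with no constant term and degree at most $q_{2i+1}/2$ such
that $\widetilde v\equiv c_v\operatorname{Exp}(\Lambda_v)$.
\end{enumerate}

We first derive (b) from (a). Write $\widetilde v=c_v(1+u)$. Apply
Lemma~\ref{lem:step} to $\operatorname{Log}(1+u)$ with $j=2i$ and $m=0$, and add
the generators to $\cB$. Let $\Lambda_v$ be the part of $\operatorname{Log}(1+u)$
of degree at most $q_{2i+1}/2$. The two elements are congruent component by
component, and $\operatorname{Exp}$ is a polynomial in the components of its
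argument. So $\operatorname{Exp}(\Lambda_v)\equiv1+u$ by \eqref{eq:explog}.

For (a), an input node has degree at most $1=q_0/2$. At a sum gate we take the
corresponding linear combination. Let $v$ be a product gate, so that its children
have product-depth at most $i-1$. Let $u_1,\dots,u_m$ be the representatives
$\widetilde w$ of its children that have no constant term. Let $u_0$ be the sum
of the $\Lambda_w$ over the remaining children. By (b) and \eqref{eq:explog}, the
value of $v$ is congruent to a scalar multiple $\varphi$ of
\[
 u_1\cdots u_m\operatorname{Exp}(u_0).
\]
If $m>\ell$ then $\varphi=0$, and we put $\widetilde v=0$. Otherwise apply
Lemma~\ref{lem:step} with $j=2i-1$, add the generators to $\cB$, and let
$\widetilde v$ be the part of $\varphi$ of degree at most $q_{2i}/2$.

Each node contributes at most $2K$ generators. At the output node $v$, the
difference $W-\widetilde v$ lies in the ideal, and $\widetilde v$ has degree at
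most $\ell/2$. Taking components in $R_{[\ell]}$ gives the decomposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:imm}]
By Lemma~\ref{lem:word}, a circuit of size $s$ for $\IMM_{M,d}$ gives one for
$W$, to which we apply Lemma~\ref{lem:decomp}. Arrange the coefficients of an
element of $R_{[\ell]}$ in a $2^L\times2^L$ matrix. Its rows are indexed by the
set-multilinear monomials over the positive blocks, and its columns by those over
the negative blocks. The matrix of $W$ is the identity.

The matrix of $b\,r_b$ is the Kronecker product of a $2^{L^+}\times2^{L^-}$
matrix and a $2^{L-L^+}\times2^{L-L^-}$ matrix, where $L^\pm=L^\pm(S_b)$. By
\eqref{eq:lengths} its rank is at most
\[
 2^{L-|L^+-L^-|}\leq2^{L-\kappa\lambda/2+\ell}.
\]
Subadditivity of rank gives
\[
 2^{\kappa\lambda/2}\leq2Ks\,2^\ell=4(\ell+1)8^\ell s\leq16^\ell s,
\]
where we used $\ell\geq8$. The theorem follows from \eqref{eq:ell}.
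\end{proof}

\subsection{IPS Lower Bound}

We will use Theorem~\ref{thm:imm} in the following form.

\begin{corollary}\label{cor:imm}
Let $k\geq12$, $\lambda\geq1$ and $d\geq(8\lambda)^{G_\Delta}$ be integers. Over
any field, a circuit of product-depth at most $\Delta$ computing $\IMM_{2^k-2,d}$
has size at least $2^{k\lambda/8-4d}$.
\end{corollary}

\begin{proof}
Take $\kappa=\lfloor(k-1)/3\rfloor$. Then $\kappa\geq k/4$ and
$8^\kappa\leq2^{k-1}\leq2^k-2$.
\end{proof}

\begin{theorem}[Main theorem]\label{thm:main}
There are absolute constants $c,c'>0$ such that the following holds. Let $\F$ be
any field, let $k\geq12$ and $\Delta,t\geq1$, and let $n$ be the size of the CNF
formula $\Phi_k$. Every multilinear refutation of $\Phi_k$ over $\F$ of axiom
degree $t$ and product-depth at most $\Delta$ has size at least
\[
 n^{\,c(\log n)^{1/G_\Delta}-c't}.
\]
In particular, multilinear $\lbIPS$ refutations of $\Phi_k$ of product-depth at
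most $\frac12\log\log\log n$ have size $n^{\omega(1)}$.
\end{theorem}

\begin{proof}
A refutation remains valid over the algebraic closure, so assume that $\F$ is
infinite. Let $s$ be its size. By Corollary~\ref{cor:transfer}, $\IMM_{N-2,k}$
has a circuit of size $s\,2^{O(kt)}$ and product-depth at most $\Delta$. Let
$\lambda=\lfloor k^{1/G_\Delta}/8\rfloor$. Then
\[
 \log s\geq k\lambda/8-O(kt).
\]
This is Corollary~\ref{cor:imm} if $\lambda\geq1$, and it is trivial if
$\lambda=0$. Since $\lambda\geq k^{1/G_\Delta}/8-1$ and $k=\Theta(\log n)$, the
first claim follows.

If $\Delta\leq\frac12\log\log\log n$, then
$G_\Delta\leq3^\Delta\leq(\log\log n)^{0.8}$. So
$(\log n)^{1/G_\Delta}\geq2^{(\log\log n)^{0.2}}$, which tends to infinity.
\end{proof}

\section{Upper Bounds for Resolution}

\subsection{Separating by Single Bits}

A \emph{half-cube} is a subset of $\Sigma$ obtained by fixing one bit. Let
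$\cA^{\rm bit}$ consist of all $(2k)^{|E|}$ tuples of half-cubes. This family is
separating, because distinct strings differ in some bit.

\begin{lemma}\label{lem:res}
The formula $\Phi(H,k,\cA^{\rm bit})$ has a resolution refutation with
$O\big((2k)^{|E|}\nu^3\big)$ clauses.
\end{lemma}

\begin{proof}
We use weakening, which can be eliminated without increasing the length. Order
the edges. For a tuple $A$ of half-cubes on the first $j$ edges, let $D_A$ be the
disjunction of the variables that violate $A$ on one of those edges. For $j=|E|$
this is a separator clause, and for $j=0$ it is the empty clause. There are at
most $2(2k)^{|E|}$ such tuples. So it suffices to derive $D_A$ in $O(\nu^3)$
steps from the axioms and the clauses $D_{A,B}$, where $B$ is a half-cube for the
next edge $e=(u,v)$.

Let $x_{u,\tau}$ and $x_{v,\tau'}$ be variables that do not occur in $D_A$. We
first derive
\begin{equation}\label{eq:pair}
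 D_A\vee\neg x_{u,\tau}\vee\neg x_{v,\tau'} .
\end{equation}
If $\tau(e)=\tau'(e)$, this is a weakening of a conflict clause. Otherwise choose
$B$ containing $\tau(e)$ but not $\tau'(e)$. Every literal of $D_{A,B}$ outside
$D_A$ is a variable of $X_u\cup X_v$ other than $x_{u,\tau}$ and $x_{v,\tau'}$.
Resolving these literals against the binary block clauses gives \eqref{eq:pair}
in $O(\nu)$ steps.

For fixed $\tau$, resolve $\bigvee_{\tau'}x_{v,\tau'}$ against the clauses
\eqref{eq:pair} to obtain $D_A\vee\neg x_{u,\tau}$. Then resolve
$\bigvee_\tau x_{u,\tau}$ against these clauses to obtain $D_A$.
\end{proof}

\subsection{Separation}

\begin{theorem}\label{thm:separation}
There are explicit CNF formulas of size $n$ that have resolution refutations of
size $n^{O(1)}$, while for every field and every fixed $\Delta$ their
product-depth-$\Delta$ multilinear $\lbIPS$ refutations have size
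\[
 n^{\Omega\left((\log n/\log\log n)^{1/G_\Delta}\right)} .
\]
\end{theorem}

\begin{proof}
Take $\Phi(P_d,k,\cA^{\rm bit})$ with $d=\lfloor k/\log(2k)\rfloor$. As
$(2k)^d\leq2^k$, its size is $n=2^{\Theta(k)}$, and Lemma~\ref{lem:res} gives the
upper bound. For the lower bound, apply Corollaries~\ref{cor:transfer}
and~\ref{cor:imm} over the algebraic closure, with
$\lambda=\lfloor d^{1/G_\Delta}/8\rfloor$. They give size at least
$2^{k\lambda/8-O(k)}$.
\end{proof}

\section{Lower Bounds for a Single Axiom}

The number of separator clauses grows exponentially with the length of the path.
A single axiom avoids this cost, so it can use a longer path.

\subsection{Hard Instance}

Let $H=P_{k^2}$, with edges $e_i=(i,i+1)$. Define
\[
 \delta_{v,\tau}:=x_{v,\tau}\prod_{\tau'\neq\tau}(1-x_{v,\tau'}),\qquad
 Q_i:=\sum_{\tau(e_i)=\tau'(e_i)}\delta_{i,\tau}\,\delta_{i+1,\tau'},
\]
\[
 U_1:=\prod_{i\text{ odd}}Q_i,\qquad U_0:=\prod_{i\text{ even}}Q_i .
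\]
On the Boolean cube at most one summand of $Q_i$ is nonzero, so $Q_i$, $U_0$ and
$U_1$ are $\{0,1\}$-valued. Moreover $Q_i(\chi_\sigma)=\eq_{e_i}(\sigma)$. The
factors of $U_1$ use disjoint blocks, as do those of $U_0$, so both products are
multilinear. This grouping is an instance of the scattered partitions of
\cite{EGLT25}. The axiom is
\[
 f_k:=\begin{cases}
 \beta+U_1+\gamma U_0&\text{if }|\F|\geq5,\\
 \beta+U_1U_0&\text{if }|\F|\in\{3,4\}.
 \end{cases}
\]
It has a formula of product-depth $2$ and size $n=2^{\Theta(k)}$.

\medskip
\noindent\textbf{Comment} (choosing $\beta$ and $\gamma$):
In the first case, take $\gamma=1$ if the characteristic is not $2$, and
$\gamma\notin\{0,1\}$ otherwise. Then take
$\beta\notin\{0,-1,-\gamma,-1-\gamma\}$. These choices ensure that
$\gamma(2\beta+1+\gamma)\neq0$. In the second case take $\beta\notin\{0,-1\}$.
In both cases $f_k$ has no Boolean root.

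\subsection{IPS Lower Bound}

\begin{theorem}\label{thm:single}
There are absolute constants $c,c'>0$ such that, for every field $\F\neq\F_2$ and
all $k\geq12$ and $\Delta\geq1$, every multilinear $\lbIPS$ refutation of $f_k$
of product-depth at most $\Delta$ has size at least
\[
 n^{\,c(\log n)^{1/(G_\Delta-1)}-c'} .
\]
\end{theorem}

\begin{proof}
Let $C$ be a refutation of size $s$. Then $g=C(\vx,1,\vnz)$ is multilinear and
equals $1/f_k$ on the cube. Since $U_0$ and $U_1$ are $\{0,1\}$-valued, on the
cube we have
\[
 g=c_0+c_1U_1+c_2U_0+c_3U_1U_0
\]
for constants $c_0,\dots,c_3$. In the two cases of the definition,
\[
 c_3=\frac{\gamma(2\beta+1+\gamma)}{\beta(\beta+1)(\beta+\gamma)(\beta+1+\gamma)}
 \qquad\text{and}\qquad
 c_3=\frac{-1}{\beta(\beta+1)}
\]
respectively. In particular $c_3\neq0$.

Let $\lambda=\lfloor(k/640)^{1/(G_\Delta-1)}/8\rfloor$. We show that
$\log s\geq k\lambda/16-O(k)$. This proves the theorem, because
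$\lambda\geq k^{1/(G_\Delta-1)}/5120-1$. We may assume $\lambda\geq1$. Then
$d:=(8\lambda)^{G_\Delta}$ satisfies $64\leq d\leq k\lambda/80<k^2$.

Fix both labels of every edge $e_i$ with $i\geq d$ to $0^k$. That is, give each
block $X_v$ with $v>d$ the corresponding Boolean values, and set $x_{d,\tau}=0$
whenever $\tau(e_d)\neq0^k$. The remaining variables can be identified with those
of $P_d$, and $g$ restricts to a multilinear polynomial $h$. For every labelling
$\sigma$ of $P_d$,
\[
 h(\chi_\sigma)=c_0+c_1\prod_{\text{odd }i<d}\eq_{e_i}(\sigma)
 +c_2\prod_{\text{even }i<d}\eq_{e_i}(\sigma)
 +c_3\prod_{i<d}\eq_{e_i}(\sigma).
\]
Both parities occur, so $h$ has full edge degree. Over the algebraic closure,
Lemma~\ref{lem:extract} and Corollary~\ref{cor:imm} give
$s\,2^{d+O(k)}\geq2^{k\lambda/8-4d}$. The claim follows from
$5d\leq k\lambda/16$.
\end{proof}

\subsection{Limitations}\label{sec:limits}

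Let $f$ have no Boolean root, and let $g$ be the multilinear polynomial equal to
$1/f$ on the cube. Over $\F_2$ we have $g=1$. Suppose now that $f$ is
multilinear. Over $\F_3$ every nonzero element is its own inverse, so $g=f$. Over
$\F_4$ inversion is the Frobenius automorphism, so a circuit for $g$ is obtained
by squaring the constants of a circuit for $f$. Thus a lower bound on $g$ cannot
give a hard single axiom over $\F_2$. Over $\F_3$ and $\F_4$ it cannot give one
that is multilinear and easy to compute. Theorem~\ref{thm:single} covers all the
remaining cases.

\section{Towards Lower Bounds for Unrestricted Depth}

Brand et al.\ \cite[Lemma 25]{BCK26} showed that the permanent is a projection of
the graph tensor of a grid. We use a version of this idea with a small grid and
many colours. For $k\geq4$, let $H_k$ be the $r\times r$ grid with
$r=\lfloor\sqrt k\rfloor$, and let $\Psi_k=\Phi(H_k,k,\cA^{\rm hash})$. The grid
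has at most $k$ vertices, at most $2k$ edges and degree at most $4$. So $\Psi_k$
has size $2^{\Theta(k)}$.

\begin{theorem}\label{thm:perm}
Let $\F$ be infinite, and let $m=r(k-1)=\Theta(k^{3/2})$. If $\Psi_k$ has a
multilinear $\lbIPS$ refutation of size $s$ over $\F$, of any depth, then the
$m\times m$ permanent has a circuit of size $s\,2^{O(m^{2/3})}$ over $\F$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:transfer}, $T_{H_k,N-2}$ has a circuit of size
$s\,2^{O(k)}$. Divide the rows and the columns of an $m\times m$ matrix into $r$
groups of size $k-1$ each. Use $2^{k-1}\leq N-2$ of the colours to name the
subsets of a group, and set all variables involving other colours to $0$. A
horizontal edge in row $i$ of the grid carries a subset of row group $i$. A
vertical edge in column $j$ carries a subset of column group $j$. Missing edges
on the left and top borders count as carrying the empty set. Missing edges on the
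right and bottom borders count as carrying the whole group.

Consider the variable of vertex $(i,j)$ whose left, right, top and bottom colours
are $A,A',B,B'$. If $A\subseteq A'$, $B\subseteq B'$ and
$|A'\setminus A|=|B'\setminus B|$, replace it by the permanent of the submatrix
with rows $A'\setminus A$ and columns $B'\setminus B$. The empty permanent is
$1$. Otherwise replace it by $0$.

A contributing colouring distributes the rows of each row group among the column
groups, and the columns of each column group among the row groups. Its
contribution is the sum of the monomials of the permutations that respect this
distribution. Each permutation respects exactly one distribution, so the result
is the permanent. There are $2^{O(k)}$ substituted permanents, and each has a
circuit of size $2^{O(k)}$ by Ryser's formula. Finally, $k=\Theta(m^{2/3})$.
\end{proof}

\end{document}
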